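\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mat}{Mat}
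\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{The Brauer swap counts anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yang attached to a two-dimensional invertible subalgebra a positive rational number modulo squares. He used it to exhibit three-dimensional quantum cellular automata that are not circuits, and conjectured that it counts anyons. We prove this conjecture: if the subalgebra contains a commuting-projector Hamiltonian whose anyons form an abelian group $M$, then the invariant is the class of $|M|$. We assume neither a Pauli structure nor translation invariance. It follows that the invariant is surjective, and that an abelian topological order realized by commuting projectors on finite-dimensional spins has a square number of anyons. The proof applies Galois conjugation to transfer matrices on cyclic covers of the plane.
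\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A three-dimensional quantum cellular automaton (QCA) leaves on a plane a \emph{boundary algebra}, which is an invertible subalgebra in the sense of Haah \cite{Haah-ISA}. Since \cite{HFH} it has been expected that the class of the QCA is governed by the anyons of commuting Hamiltonians inside this algebra.

Yang \cite{Yang} defined an invariant $I(\cB)\in\Q_{>0}/\Q_{>0}^2$ of an invertible subalgebra $\cB$ that makes no mention of anyons. One exchanges two copies of $\cB$ on a half-plane, squares this operation, and takes the index \cite{GNVW} of the one-dimensional QCA that remains on the edge. A computation with Laurent polynomials gave $I=[p]$ for the chiral $\Z_p$ subalgebras, and so showed that the corresponding QCA are not circuits. Yang then identified $I$ with a Toda bracket of the QCA spectrum \cite{Yang-Toda}.

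Conjecture 7.4 of \cite{Yang}, restated in \cite{Yang-Toda}, says that $I(\cB)$ is the number of anyons whenever $\cB$ hosts an abelian anyon theory. The word ``hosts'' is left informal there. We take it to mean that $\cB$ contains a commuting-projector Hamiltonian with local topological order, whose string operators are circuits labelled by the anyons (Definition~\ref{def:host}).

\begin{thmA}[Theorem~\ref{thm:main}]
Let $\cB$ be a two-dimensional invertible subalgebra with truncatable Brauer swap. If $\cB$ hosts an abelian anyon theory $M$, then
\[
I(\cB)=\big[\,|M|\,\big]\qquad\text{in }\Q_{>0}/\Q_{>0}^2 .
\]
\end{thmA}

Thus a QCA is nontrivial as soon as its boundary algebra hosts a non-square number of abelian anyons, whatever its microscopic form. For the full spin algebra the theorem says that $|M|$ is a perfect square, which excludes commuting-projector models of the $\Z_p$ theories with vanishing chiral central charge. For the semion subalgebra of \cite{CSTWY} it gives $I=[2]$, so $I$ is surjective (Corollary~\ref{cor:main}).

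The proof has three steps.

\subsubsection*{Ground spaces on cyclic covers}
Fix three holes on a line. For each pair of holes, lift the Hamiltonian to the $n$-fold cyclic cover branched at that pair. Let $\Phi_n$ be the normalized trace of the ground-space projection, with operators inserted on the boundaries of the two holes. We show that $\Phi_n$ is a product of one factor for each hole and an explicit constant. For $n=2$, the product of the three constants is $|M|\cdot I(\cB)$ modulo squares. It remains to show that the holes contribute a rational square. This is the main difficulty, since we know nothing about the excited states of the Hamiltonian or about the algebra of its edge.

\subsubsection*{Transfer matrices}
The cover is a necklace of $n$ sheets, so $\Phi_n$ is the trace of the $n$-th power of a transfer matrix. We find insertions, one on each hole, for which this matrix has a single nonzero eigenvalue, of multiplicity one. These insertions may have irrational coefficients.

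\subsubsection*{Galois conjugation}
Traces of projections are rational, so the set of such insertions is stable under the automorphisms of $\C$. Eigenvalue multiplicities are positive integers, and this forces all such insertions to give the same contribution. The contribution is therefore rational. Each hole belongs to two pairs, so it appears squared.

\subsubsection*{Comments}
(1) Previously $I$ had been computed only for translation-invariant Pauli subalgebras \cite{Yang}. For translation-invariant Pauli codes on qudits of prime dimension, squareness of $|M|$ follows from \cite{Haah-codes}.

(2) Theorem A does not classify three-dimensional QCA, and it says nothing about non-abelian anyons (see Section~\ref{sec:discussion}). It shows that $I$ cannot detect theories of square order. One of these is the three-fermion theory, whose QCA was proved nontrivial by Kwan, Long and Haah \cite{KLH} by a different method.

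(3) We use several known ideas: the intermediate matrix algebras of \cite{FH}, the cleaning of operators from a disk \cite{BT}, the Bravyi--Vyalyi decomposition \cite{BV}, and the structure theory of matrix product states \cite{PVWC}. Proposition~\ref{prop:ground} is an analogue of the structure theorems for regions with holes in \cite{Haah-inv,SKK}. Cyclic permutations of copies were used to study invertible states in \cite{Sopenko}.

\subsubsection*{Organization}
Section~\ref{sec:prelim} recalls invertible subalgebras and the invariant. Section~\ref{sec:host} defines hosting and gives examples. Sections~\ref{sec:transfer} and~\ref{sec:ground} treat transfer matrices and ground spaces on cyclic covers. Section~\ref{sec:proof} proves Theorem A, and Section~\ref{sec:discussion} states a non-abelian conjecture.

\subsubsection*{Notation}
Distances in $\Z^2$ are $\ell^\infty$ distances, $Y^{+r}$ is the $r$-neighbourhood of $Y$, and $L$ is the horizontal axis. Rectangles are parallel to the axes. We write $\tr$ for the normalized trace and $\Tr$ for the ordinary one. A \emph{factor} is a unital $*$-subalgebra isomorphic to a full matrix algebra. The operator $a$ in the $s$-th copy of a tensor power is $a^{(s)}$.

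\section{Invertible subalgebras and the half-plane invariant}\label{sec:prelim}

\subsection{Invertible subalgebras}
Let $\cA=\bigotimes_{x\in\Z^2}\Mat_{p_x}(\C)$ be the algebra of finitely supported operators of a spin system. Let $\cB\subseteq\cA$ be a unital $*$-subalgebra with commutant $\cC$, and put $\cB(Y)=\cB\cap\cA(Y)$. One calls $\cB$ \emph{invertible of spread $\ell$} if $\cA(Y)$ lies in the span of $\cB(Y^{+\ell})\,\cC(Y^{+\ell})$ for every $Y$. Then multiplication $\cB\otimes\cC\to\cA$ is an isomorphism, and $\cC$ is invertible with commutant $\cB$ \cite[\S2]{Haah-ISA}. Let $\E=\id\otimes\tr\colon\cA\to\cB$. The next lemma applies equally to $\cC$ and to tensor powers. Part (ii) goes back to \cite{FH}.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every element of $\cB(Y_1\cup\dots\cup Y_m)$ is a linear combination of products $b_1\cdots b_m$ with $b_i\in\cB(Y_i^{+\ell})$.
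\item For finite $Y$ there is a factor $F$ with $\cB(Y)\subseteq F\subseteq\cB(Y^{+\ell})$.
\item An element of $\cB$ that commutes with $\cB(Y^{+\ell})$ is supported outside $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write the element as a sum of products of elements of the $\cA(Y_i)$, decompose each of these, and apply $\E$.

(ii) Fix an irreducible representation $\pi'$ of $\cC(Y^{+\ell})$. For every irreducible representation $\pi$ of $\cB(Y^{+\ell})$, the restriction of $\pi\otimes\pi'$ to $\cA(Y)$ is a multiple of the unique irreducible one. So the restrictions of the various $\pi$ to $\cB(Y)$ have proportional multiplicity vectors, and are all multiples of a single representation $\rho$. Let $F$ be $\End(\rho)$, embedded diagonally in $\cB(Y^{+\ell})=\bigoplus_\pi\End(\pi)$.

(iii) The element also commutes with $\cC$, hence with $\cA(Y)$.
\end{proof}

\subsection{The invariant}
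Let $\gamma$ be a QCA of a spin chain, of spread at most $m$. By \cite[\S7]{GNVW},
\begin{equation}\label{eq:gnvw}
\cA([0,\infty))=\mathcal S\otimes\gamma\big(\cA([m,\infty))\big),\qquad \ind(\gamma)=v/u,
\end{equation}
where $\mathcal S\cong\Mat_v(\C)$ is supported in $[0,2m)$ and $\cA([0,m))\cong\Mat_u(\C)$.

The \emph{Brauer swap} $\tau_\cB$ is the QCA of $\cA^{\otimes2}$ that interchanges the copies of $\cB$ and is the identity on $\cC^{\otimes2}$. A \emph{truncation} is a QCA $t$ equal to $\tau_\cB$ far above $L$ and to the identity far below. The swap is \emph{truncatable} if truncations along all horizontal lines exist with uniform bounds. This always holds after stabilization \cite{Yang,Yang-Toda}. The QCA $t^2$ acts on a strip around $L$, which we view as a chain, and
\[
I(\cB):=[\ind(t^2)]\in\Q_{>0}/\Q_{>0}^2 .
\]

\begin{theorem}[{\cite[\S\S3--4]{Yang}}]\label{thm:yang}
The class $I(\cB)$ does not depend on $t$, and is unchanged when $\cB$ is tensored with a full spin algebra. It is trivial for $\cB=\cA$. If it is nontrivial, then no three-dimensional QCA with boundary class $[\cB]$ is stably a circuit composed with a translation.
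\end{theorem}

\begin{lemma}\label{lem:fixC}
After tensoring $\cB$ with a full spin algebra, there is a truncation that fixes $\cC^{\otimes2}$ pointwise.
\end{lemma}
\begin{proof}
Let $\cA'=\cB'\otimes\cC'$ be another copy of $\cA$. The commutant of $\cB\otimes\cA'$ in $\cA\otimes\cA'$ is $\cC$. Let $\Theta$ exchange $\cC$ with $\cC'$ in both copies of $\cA\otimes\cA'$. It commutes with $\tau_\cB\otimes\id$. Hence $\Theta(t\otimes\id)\Theta$ is a truncation of $\tau_\cB\otimes\id$, and it fixes $\Theta(\cC'^{\otimes2})=\cC^{\otimes2}$. Compose it with the on-site swap of the two copies of $\cA'$ on the upper half-plane.
\end{proof}

\section{Abelian anyons in an invertible subalgebra}\label{sec:host}

\subsection{The definition}
Of an abelian anyon theory we need only its finite group $M$ and its braiding, a nondegenerate symmetric bicharacter $\chi\colon M\times M\to U(1)$. Fix lengths $r'\ge r\ge\max(\ell,1)$. Sites may first be grouped into blocks.

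A \emph{Hamiltonian} in $\cB$ is a family of commuting projections $h_x\in\cB(\{x\}^{+r})$, its \emph{terms}, such that $P_Y:=\prod_{x\in Y}h_x\ne0$ for every finite $Y$.

\emph{String operators} are specified by unitary gates $g_a(e)\in\cB(e^{+r})$, one for each $a\in M$ and each oriented edge $e$, with $g_0(e)=1$. We fix a finite colouring of the edges in which gates of one colour have disjoint supports. For a simple path $\gamma$, let $W_a(\gamma)$ be the product of the gates along $\gamma$, in the order of the colours. It is a circuit of bounded depth.

\begin{definition}\label{def:host}
The algebra $\cB$ \emph{hosts} $M$ if it contains a Hamiltonian and string operators with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item \emph{Local topological order.} For every rectangle $D$, we have $P\,\cB(D)\,P=\C P$ with $P=P_{D^{+r}}$.
\item \emph{Braiding.} $W_a(\gamma)$ commutes with $h_x$ unless $x$ is within $r'$ of an end of $\gamma$. If straight segments $\gamma,\delta$ cross positively at a point $y$ farther than $r'$ from their ends, then $W_a(\gamma)W_b(\delta)W_a(\gamma)^*W_b(\delta)^*$ acts as $\chi(a,b)$ on the range of $P_{\{y\}^{+r'}}$.
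\item \emph{Completeness.} Let $S$ be a rectangle and $\gamma$ a straight segment joining two opposite sides. Let $P$ be the product of the $h_x$ with $x\in S^{+r}$ farther than $3r$ from these sides. Then $P\,\cB(S)\,P$ lies in the span of the operators $P\,o\,W_b(\gamma)\,o'P$, where $b\in M$ and $o,o'\in\cB$ are supported within $r'$ of the two sides respectively.
\end{enumerate}
\end{definition}

Condition (H1) is the local topological order of \cite{BHM}. String operators for abelian anyons are also taken to be circuits in \cite{KLH}. Condition (H3) says that $M$ contains all the anyons. It cannot be dropped, since the $\Z_3$ toric code contains a nondegenerate subtheory with three anyons. The three conditions survive tensoring with a full spin algebra, on which we use on-site projections of rank one.

Because the strings have bounded depth, (H2) is a local statement. In particular, closed strings commute with all terms, and the commutator of two transverse strings is the product of the local commutators at their crossings. Extending a path changes $W_a(\gamma)$ by a unitary supported near the added piece.

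\subsection{Examples}
In the following, ``near'' means within a uniformly bounded distance.

\begin{proposition}\label{prop:hopping}
Let $\zeta$ be a primitive $N$-th root of unity. Suppose $\cB$ contains unitaries $A_e$, supported near the oriented edges $e$, which commute up to scalars and satisfy $A_{\bar e}=A_e^*$. Let $G_f$ be their product around the plaquette $f$. Assume:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cB(Y)$ lies in the algebra generated by the $A_e$ with $e$ near $Y$;
\item $G_fA_e=\zeta^{(\partial e)(v(f))}A_eG_f$, where $v$ is a bijection sending each plaquette to a nearby vertex;
\item $A_e^N$ is a scalar times a product of operators $G_f^{\pm1}$ with $f$ near $e$.
\end{enumerate}
Then $\cB$ hosts $\Z/N$.
\end{proposition}
\begin{proof}
By (b) the $G_f$ commute, and $G_f^N$ is central, hence scalar. Let $h_{v(f)}$ be the projection onto one eigenspace of $G_f$, and put $g_a(e)=A_e^a$ for $0\le a<N$.

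For an integral $1$-chain $c$, the monomial $A(c)$ multiplies the eigenvalue of $G_f$ by $\zeta^{(\partial c)(v(f))}$. So all $P_Y$ are nonzero. Moreover $A(c)$ commutes with $h_x$ if $N$ divides $(\partial c)(x)$, and otherwise $h_xA(c)h_x=0$.

A chain in a rectangle with $\partial c\equiv0\pmod N$ is a boundary plus $N$ times a chain. Then $A(c)$ is a scalar times a product of nearby $G_f^{\pm1}$, which gives (H1). If $\partial c\equiv0$ except near two opposite sides, we reach the previous case by subtracting a multiple of $\gamma$ and two chains near those sides. This gives (H3). For (H2), close $\delta$ up to a loop around one end of $\gamma$. By (b) the commutator is $\zeta^{\pm ab}$.
\end{proof}

The chiral subalgebras $\cB_{p,k}$ of \cite{SYWTC} have this form on the dual lattice, with $N=p$. Condition (b) holds because their commutation matrix, written out in \cite[\S6.2]{Yang}, sends $(x_1^{-1}-1,\,x_2^{-1}-1)^{\mathsf t}$ to $2k(1-x_2,\,x_1-1)^{\mathsf t}$. The semion subalgebra of \cite[\S\S2--3]{CSTWY} has this form with $N=2$. There the $A_e$ are the dyon hopping operators after condensation, (c) is the condensation constraint, and (a) follows from the local reconstruction proved in that paper.

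\section{Cyclic covers and transfer matrices}\label{sec:transfer}

From now on $\cB$ hosts $M$. By Theorem~\ref{thm:yang} and Lemma~\ref{lem:fixC} we may fix a truncation $t$ that is the identity on $\cC^{\otimes2}$.

\subsection{Lifts}
Index the copies in $\cA^{\otimes n}$ by $s\in\Z/n$. Let $\sigma$ be the on-site automorphism that shifts $s\mapsto s+1$ on and above $L$, and is the identity below $L$. The shift is the product of the involutions $s\mapsto-s$ and $s\mapsto1-s$. Replacing each of their transpositions by a copy of $t$ gives a QCA $t_n$ of $\cA^{\otimes n}$, with $t_1=\id$ and $t_2=t$. It fixes $\cC^{\otimes n}$, so it preserves $\cB^{\otimes n}$. It shifts the copies of $\cB$ far above $L$, is the identity far below, and has spread bounded independently of $n$.

A distance is \emph{bounded} if it is controlled by $\ell$, $r$, $r'$, the colouring and $t$. \emph{Near} means within a bounded distance. Choose $w$ large compared with all bounded distances, and then $\Lambda$ large compared with $w$. For $j=1,2,3$ put
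\[
x_j=(10(j-2)\Lambda,0),\qquad Q_j=\{x_j\}^{+\Lambda},\qquad A_j=\{x_j\}^{+3\Lambda}\setminus Q_j .
\]
Put $R=[-20\Lambda,20\Lambda]\times[-10\Lambda,10\Lambda]$, and $X_{ij}=R\setminus(Q_i\cup Q_j)$ for $i<j$. The \emph{cut} of $X_{ij}$ is the segment of $L$ from $x_i$ to $x_j$. The annulus $A_j$ has two possible cuts, the rays of $L$ from $x_j$ to the right and to the left. We write $A_j^+$ and $A_j^-$ accordingly.

Fix a cut. An operator $a$ is \emph{small} if its support has diameter at most $\Lambda/10$ and distance at least $\Lambda/3$ from the ends of the cut. Its \emph{$s$-th lift} is $\sigma(a^{(s)})$ if the support meets the vertical band over the cut, and $a^{(s)}$ otherwise. Near the vertical sides of the band the two rules give the same set of $n$ operators. These are the pullbacks of $a$ to the $n$-fold cyclic cover, in which sheet $s$ below the cut is glued to sheet $s+1$ above it.

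For small $b\in\cB$ we define \emph{$t$-lifts} in the same way, with $t_n$ in place of $\sigma$. They lie in $\cB^{\otimes n}$. Strings along paths in the cover are defined by lifting gate by gate.

\begin{lemma}\label{lem:models}
A product of lifts of small elements of $\cB$ has the same trace as the corresponding product of $t$-lifts.
\end{lemma}
\begin{proof}
Define $\Psi_0\colon\cA^{\otimes n}\to\cA^{\otimes n}\otimes\cA^{\otimes n}$ by $\Psi_0(bc)=b\otimes c$ for $b\in\cB^{\otimes n}$ and $c\in\cC^{\otimes n}$. Put $\Psi_1=(t_n\otimes\sigma)\Psi_0\sigma^{-1}$. Both are homomorphisms of bounded spread, and they agree far from $L$. On each site not near an end of the cut, use $\Psi_1$ inside the band and $\Psi_0$ outside. The images of distinct sites commute, since two sites are either far apart or covered by a common formula. We obtain a unital homomorphism on a tensor product of matrix algebras, and it must preserve $\tr$. It sends each lift of $b$ to the $t$-lift tensored with $1$.
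\end{proof}

\subsection{Insertions}
Let $V_j^\pm$ be the algebra of elements of $\cB$ that are supported within $w$ of $x_j\pm(\Lambda,0)$ and commute with $h_x$ for all $x\notin Q_j$. Put $V_j=V_j^-\otimes V_j^+$. For $k\in V_j$, or $k\in V_i\otimes V_j$, let $k^{[s]}$ be obtained by taking the $s$-th lift of each tensor factor and multiplying. For a region $X$ with a cut, let $\tilde P_X$ be the product of all lifts of all $h_x$ with $x\in X$. Define
\begin{align*}
\Phi^{ij}_n(v_1,\dots,v_n)&=\tr\big(\tilde P_{X_{ij}}\,v_1^{[1]}\cdots v_n^{[n]}\big)&&(v_s\in V_i\otimes V_j),\\
u_j(k;n)&=\tr\big(\tilde P_{A_j}\,k^{[1]}\cdots k^{[n]}\big)&&(k\in V_j).
\end{align*}
The number $u_j(k;n)$ is the same for $A_j^+$ and $A_j^-$. Indeed, relabelling the sheets by $s\mapsto-s$ below $L$ and by $s\mapsto1-s$ elsewhere identifies the two covers.

Choose a basis of each $V_j^\pm$ consisting of projections. On basis elements, the multilinear expressions above are traces of products of commuting projections. Therefore
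\begin{equation}\label{eq:rational}
\text{$\Phi^{ij}_n$ and $u_j(\,\cdot\,;n)$ have rational coefficients in these bases.}
\end{equation}

\begin{proposition}\label{prop:transfer}
Fix $i<j$, and write $V=V_i\otimes V_j$ and $\Phi_n=\Phi_n^{ij}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a linear map $T$ from $V$ to a matrix algebra such that $\Phi_n(v_1,\dots,v_n)=\Tr\big(T(v_1)\cdots T(v_n)\big)$ for all $n\ge1$.
\item There is $\varepsilon\in V$ with $\rho:=\Phi_1(\varepsilon)\neq0$ and
\[
\Phi_{m+2}(\varepsilon,\varepsilon,v_1,\dots,v_m)=\rho\,\Phi_{m+1}(\varepsilon,v_1,\dots,v_m)\qquad(m\ge0,\ v_s\in V).
\]
\item $\Phi_n(1,\dots,1)>0$ for all $n\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ be the rectangle of half-height $2r$ around $L$ that joins the two holes and enters each to depth $r$. Split it as $S^+\sqcup S^-$, where $S^-$ is the part below $L$. Write $P_{X_{ij}}=P_OP_S$, where $P_S$ is the product of the terms supported in $S$. No term of $P_O$ crosses the cut.

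(i) Write a simple tensor $v$ as $v_{\rm out}v_{\rm in}$, where $v_{\rm in}$ comes from $V_i^+\otimes V_j^-$. Expand $P_Sv_{\rm in}=\sum_\alpha y_\alpha e_\alpha$, with $y_\alpha$ supported below $L$ and $e_\alpha$ running over a basis of the operators in a fixed large region on and above $L$. Put $a_\alpha(v)=P_Ov_{\rm out}y_\alpha$. All the lifted terms and insertions commute, so
\[
\Phi_n(v_1,\dots,v_n)=\tr\prod_s\sum_\alpha a_\alpha(v_s)^{(s)}e_\alpha^{(s+1)} .
\]
Take $T(v)_{\beta\alpha}=\tr(e_\beta a_\alpha(v))$.

(ii) We first allow an insertion $z\in\cA(S)$, with $z^{[s]}=\sigma(z^{(s)})$. Following \cite{BV}, expand each term of $P_O$ in a basis of operators outside $S$. Let $\cN^\pm\subseteq\cA(S^\pm)$ be the $*$-algebras generated by the coefficients. They commute with every term of $P_S$. Choose minimal central projections $z^\pm\in\cN^\pm$ such that $z=z^+z^-$ satisfies $\rho:=\tr(P_{X_{ij}}z)>0$. Then $z$ commutes with all terms of $P_{X_{ij}}$.

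The functional $y\mapsto\tr(P_Szy)$ on $\cN^+\otimes\cN^-$ is a trace supported on one simple block. So it equals $\tr(P_Sz)\,\tau^+\otimes\tau^-$, where $\tau^\pm$ are the normalized traces of the blocks of $z^\pm$.

Suppose the $s$-th insertion is $z$, and take the partial trace over the $s$-th lift of $S$. Apart from the lift of $P_Sz$, only lifted terms of $P_O$ act there. The effect is therefore to multiply by $\tr(P_Sz)$, apply $\tau^-$ in copy $s$, and apply $\tau^+$ in copy $s+1$. If two consecutive insertions are $z$, the copy between them drops out, and we gain the factor
\[
\tr(P_Sz)\,(\tau^+\otimes\tau^-\otimes\tr)(P_O)=\rho .
\]
This is the required identity, with $z$ in place of $\varepsilon$.

We now replace an insertion $z$ by an element of $V$ without changing $\Phi_n$, when the other insertions are $z$ or lie in $V$. Take a factor in $\cC$ that is supported near $S$ and contains $\cC(S^{+\ell})$. Its $s$-th lift commutes with the lifted terms and with the other insertions. Averaging over its unitary group replaces $z$ by $\E(z)\in\cB(S^{+\ell})$.

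Apply (H3) to $S^{+\ell}$ with a horizontal segment $\gamma$. The terms that occur belong to $X_{ij}$, so we may replace $\E(z)$ by a linear combination of operators $oW_b(\gamma)o'$. Let $\delta$ be a vertical segment that passes midway between the two holes and ends well outside $R$. The $s$-th lift of $W_a(\delta)$ commutes with $\tilde P_{X_{ij}}$ and with the other insertions. By (H2), averaging the conjugation by it over $a\in M$ removes the summands with $b\ne0$.

Finally, average $o$ and $o'$ under conjugation by the group generated by the $1-2h_x$ with $x\in X_{ij}$. This does not change the trace, and it enlarges supports by a bounded amount. The result is an element $\varepsilon\in V_i^+\otimes V_j^-\subseteq V$.

(iii) $\Phi_n(1,\dots,1)\ge\Phi_n(z,\dots,z)=\rho^n$.
\end{proof}

\section{Ground spaces on the covers}\label{sec:ground}

In this section all lifts are $t$-lifts. Fix a factor $F\subseteq\cB$ containing $\cB(R^{+\Lambda})$, of matrix size $d_F$. Put $\cF=F^{\otimes n}$, and let $\cH$ be its irreducible module.

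\subsection{Decomposition by charges}
Let $X$ be one of $X_{ij}$ and $A_j^\pm$, with any $n$. We also allow the \emph{frame}, which consists of the sites of $R$ within $\Lambda$ of its complement, with $n=1$ and no cut. In each case $X$ is a rectangle with one or two holes, and its cover is a sphere with holes. The number $b_X$ of boundary components of the cover is $n+2$ for $X_{ij}$, and $2$ otherwise. Put $P=\tilde P_X$. It is nonzero by Proposition~\ref{prop:transfer}(iii) and Lemma~\ref{lem:models}. (For an annulus, $\tr P$ does not depend on the cut, and for one of the two cuts $P$ dominates some $\tilde P_{X_{ij}}$.)

To each component of $\Z^2\setminus X$ attach the algebra of elements of $\cF$ that are supported within $2w$ of it and commute with all lifted terms. For the exterior of $X_{ij}$ this algebra is an $n$-th tensor power, and we count its $n$ tensor factors separately. We obtain one \emph{boundary algebra} $\cK_c$ for each boundary component $c$ of the cover. Let $L_{c,a}$ be the closed string of type $a$ that runs parallel to $c$ at distance $4w$, with the boundary orientation.

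\begin{proposition}\label{prop:ground}
The operators $L_{c,a}$ commute on $P\cH$. Their joint eigenspaces have equal dimensions, and each is an irreducible module of $\bigotimes_c\cK_c$. The joint eigenvalues $z=(z_c(a))$ form one free orbit of the group
\[
\Big\{d\in M^{b_X}:\ \sum_cd_c=0\Big\},\qquad\text{acting by }z_c(a)\mapsto\chi(a,d_c)\,z_c(a).
\]
\end{proposition}
\begin{proof}
Put $\cN=P\cF P=\End(P\cH)$, and let $\cN_0$ be the subalgebra generated by the $P\cK_c$. The \emph{column} of a hole is the set of sites within horizontal distance $w$ of it. The \emph{collars} are the $w$-neighbourhoods of the holes and of the exterior. Removing the columns and collars leaves two or three rectangles $D$. Removing the collars from a column leaves two rectangles, which we call \emph{strips}. The strips are far from $L$, so lifts there are ordinary copies.

\emph{Step 1: cleaning.} Let $O\in\cF$. For a rectangle $D$, choose a factor between $\cB^{\otimes n}(D^{+\ell})$ and $\cB^{\otimes n}(D^{+2\ell})$, with matrix units $e_{\alpha\beta}$. Let $P'$ be the product of the lifted terms over $D^{+w/2}$. By (H1), transported by $t_n$ if $D$ lies over the cut, $P'e_{\alpha\beta}P'=\omega(e_{\alpha\beta})P'$ for a state $\omega$. Put
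\[
O'=\Big(\sum_{\alpha,\beta}|\omega(e_{\alpha\beta})|^2\Big)^{-1}\sum_{\alpha,\beta}e_{\alpha\beta}P'OP'e_{\beta\alpha}.
\]
Then $P'O'P'=P'OP'$. The operator $O'$ commutes with the factor, so it is supported outside $D$. We do this for each $D$ in turn. Hence every element of $\cN$ equals $POP$ for some $O\in\cF$ supported in the strips and collars.

\emph{Step 2: strings.} Let $O$ be such an operator. By Lemma~\ref{lem:local}(i) it is a combination of products of operators on the $\ell$-neighbourhoods of the strips and of the collars. Apply (H3) to each enlarged strip in each copy, with $\gamma$ its vertical axis. Let $P_*$ be the product of the projections that occur. It commutes with the operators on the collars.

Extend each axis at both ends, to distance $\Lambda/2$ from $X$. Let $\gamma_e$ be the lifts of the extended axes, and for labels $b=(b_e)$ put $W_b=\prod_eW_{b_e}(\gamma_e)$. This unitary commutes with $P$ and with $P_*$. Moving the remaining operators to the left of $W_b$, we find
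\begin{equation}\label{eq:expand}
P_*OP_*\in\operatorname{span}\{P_*\,o\,W_b\,P_*\},
\end{equation}
where $o$ is a product of operators, each supported near one collar.

Only the exterior operator can fail to lie in $\cF$. We replace it by its conditional expectation onto $\cF$, which is still supported near the exterior collar by Lemma~\ref{lem:local}(iii). Averaging $o$ under conjugation by the reflections $1-2h$ in the lifted terms shows that $PoP\in\cN_0$. Therefore
\[
\cN=\sum_b\cN_0W_b .
\]

\emph{Step 3: neutral strings.} Collapse each boundary component of the cover to a point. The $\gamma_e$ become the edges of a cell decomposition of the sphere, with one face $f$ for each lift of a rectangle $D$. We regard $b$ as a $1$-chain with coefficients in $M$.

We claim that $PW_b\in\cN_0$ if $\partial b=0$. In that case $b=\partial\sum_fa_ff$ for some $a_f\in M$. Let $\lambda_f$ be the lift of the boundary of $D^{+w/2}$ that belongs to $f$. By (H1) and (H2), strings along $\lambda_f$ act on $P\cH$ as phases. So it suffices to treat
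\[
O=W_b\prod_fW_{-a_f}(\lambda_f),
\]
which is supported in the strips and collars.

Let $\delta_e$ be a horizontal segment that crosses the lifted strip of $e$ at mid-height and extends a distance $w$ beyond it on both sides. Then $W_a(\delta_e)$ commutes with $P_*$. The labels of the strings of $O$ that cross $\delta_e$ add up to zero, so $W_a(\delta_e)$ commutes with $P_*OP_*$. On the other hand, conjugation by it multiplies a summand $P_*oW_{b'}P_*$ of \eqref{eq:expand} by $\chi(a,b'_e)^{\pm1}$. Averaging over $a$, for each $e$, leaves only the summands with $b'=0$. This proves the claim.

\emph{Step 4: charges.} The $L_{c,a}$ commute with $P$ and with $\cN_0$. Conjugation by $L_{c,a}$ multiplies $PW_b$ by $\chi(a,(\partial b)_c)^{\pm1}$, with a sign that does not depend on $c$. Since $\chi$ is nondegenerate, Steps 2 and 3 show that $\cN_0$ is the commutant of the $L_{c,a}$ in $\cN$.

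The same holds for loops at distance $5w$. These commute with the $L_{c,a}$, so the $PL_{c,a}$ lie in $\cN_0$ and commute with each other. Hence $\cN_0$ is the sum of the endomorphism algebras of the joint eigenspaces. The unitaries $W_b$ permute these eigenspaces through the stated free action, and $\partial b$ takes every value with sum zero. The action is transitive because $P\cH$ is irreducible under $\cN=\sum_b\cN_0W_b$.
\end{proof}

\subsection{The product formula}
For $X=A_j^\pm$, Proposition~\ref{prop:ground} gives
\[
P\cH=\bigoplus_zK_j(z)\otimes K'_j(z).
\]
Here $z$ runs over the $|M|$ joint eigenvalues of the inner loops, and $K_j(z)$ and $K_j'(z)$ are irreducible modules of the inner and outer boundary algebras. For $k$ in the inner algebra put $\theta_j^\pm(k)=\sum_z\Tr_{K_j(z)}k$. In the same way, the frame gives $|M|$ irreducible modules $K_\infty(z)$ of its outer algebra, labelled by the eigenvalues of its outer loops.

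\begin{proposition}\label{prop:product}
The dimensions of $K_j(z)$, $K_j'(z)$ and $K_\infty(z)$ do not depend on $z$, for the annuli $A_1^+,A_2^\pm,A_3^-$ and for the frame. Put $\kappa=\dim K_\infty(z)/d_F$ and $\mu_j^\pm(n)=\dim K'_j(z)/d_F^{\,n}$. For $k$ and $k'$ in the boundary algebras of $Q_i$ and $Q_j$,
\begin{equation}\label{eq:product}
\tr(\tilde P_{X_{ij}}kk')=C_n^{ij}\,\tr(\tilde P_{A_i^+}k)\,\tr(\tilde P_{A_j^-}k'),\qquad
C_n^{ij}=\frac{|M|^{n-1}\kappa^n}{\mu_i^+(n)\,\mu_j^-(n)} .
\end{equation}
\end{proposition}
\begin{proof}
The ground space of $X_{ij}$ is contained in the ground spaces of $A_i^+$, of $A_j^-$, and of the $n$ copies of the frame. The relevant boundary algebras and loops are the same operators in each case. So its joint eigenspace with eigenvalues $z$ is
\[
K_i(z_i)\otimes K_j(z_j)\otimes\bigotimes_{s\in\Z/n}K_\infty(z_{\infty,s}).
\]

Let $f_c(z_c)$ be the dimension of the tensor factor at $c$. There are at least three boundary components, so any two labels $z_c,z_{c'}$ can be chosen freely. Moving a charge $a$ from $c'$ to $c$ preserves the total dimension, so $f_c(a\cdot z_c)/f_c(z_c)$ depends only on $a$. This ratio is a homomorphism from $M$ to the positive reals, and is therefore $1$. The dimension of $K_j'(z)$ is then constant too, since the eigenspaces of the annulus have equal dimensions.

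For given $z_i$ and $z_j$ there are $|M|^{n-1}$ eigenspaces. Hence the left side of \eqref{eq:product} equals $|M|^{n-1}\kappa^n\theta_i^+(k)\theta_j^-(k')$. Finally, $\tr(\tilde P_{A_j^\pm}k)=\mu_j^\pm(n)\,\theta_j^\pm(k)$.
\end{proof}

\subsection{The index}
The invariant $I$ appears when the cut is moved from one side of a hole to the other.

\begin{proposition}\label{prop:index}
$\mu_2^-(2)/\mu_2^+(2)=\ind(t^2)$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:gnvw} to $\gamma=t^2$, and place ancillas $\Mat_u$ and $\Mat_v$ at the origin $x_2$. Define an isomorphism
\[
\beta\colon\cA^{\otimes2}\otimes\Mat_u\longrightarrow\cA^{\otimes2}\otimes\Mat_v
\]
as follows. It is the identity outside the strip on which $\gamma$ acts, and on the left half of that strip. It is $\gamma^{-1}$ on $\gamma(\cA([m,\infty)))$. On the remaining factor it is any $*$-isomorphism $\mathcal S\otimes\Mat_u\to\cA([0,m))\otimes\Mat_v$.

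We adjust $\beta$ so that it fixes $\cC^{\otimes2}$. Since $\gamma$ does so, Lemma~\ref{lem:local}(i) shows that $\beta$ fixes the elements of $\cC^{\otimes2}$ supported outside some bounded disk $Y$ around the origin. Choose a factor $G\subseteq\cC^{\otimes2}$ that is supported near $Y$ and contains $\cC^{\otimes2}(Y^{+\ell})$. Write $\cC^{\otimes2}=G\otimes G^c$. By Lemma~\ref{lem:local}(iii), $\beta$ fixes $G^c$. Hence $\beta(G)$ lies in the commutant $\cB^{\otimes2}\otimes G\otimes\Mat_v$ of $G^c$. By Lemma~\ref{lem:local}(ii) it lies in $F'\otimes G\otimes\Mat_v$ for a factor $F'\subseteq\cB^{\otimes2}$ supported near the origin. Some unitary of this matrix algebra conjugates $\beta|_G$ to the inclusion. We compose $\beta$ with that conjugation.

Now $\varphi=\beta\circ(t\otimes\id)$ is a trace-preserving isomorphism $\cB^{\otimes2}\otimes\Mat_u\to\cB^{\otimes2}\otimes\Mat_v$, and both it and its inverse have bounded spread. Lifts over $A_2^+$ are formed with $\id$ on the left and $t$ on the right. Applying $t$ turns these into $t$ and $t^2$. Applying $\beta$ then gives $t$ and $\id$, which is the rule for $A_2^-$. So $\varphi$ carries the lifted terms and loops of $A_2^+$ to those of $A_2^-$.

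Let $\widehat\cK^\pm=\bigoplus_z\End K_2(z)$ be the algebra generated on the ground space of $A_2^\pm$ by the inner boundary algebra and the inner loops. Its minimal projections have trace $\mu_2^\pm(2)$. It is the commutant of the outer algebra and the loops. So it also contains every operator that is supported within $3w$ of the hole and commutes with the terms. It follows that $\varphi$ maps $\widehat\cK^+\otimes\Mat_u$ into $\widehat\cK^-\otimes\Mat_v$, and $\varphi^{-1}$ maps the latter into the former. Comparing minimal projections gives $\mu_2^+(2)/u=\mu_2^-(2)/v$.
\end{proof}

\section{Galois conjugation and the proof of Theorem A}\label{sec:proof}

\subsection{Pure pairs}
A \emph{power sum} is a sequence $(\lambda_1^n+\dots+\lambda_m^n)_{n\ge1}$ with $m\ge0$ and $\lambda_i\in\C^\times$. The sequence determines the multiset of the $\lambda_i$, and hence its \emph{length} $m$. Length is multiplicative under termwise products.

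For $k\in V_i$ and $k'\in V_j$, write $\Phi^{ij}_n[k,k']=\Phi_n^{ij}(k\otimes k',\dots,k\otimes k')$. By Proposition~\ref{prop:transfer}(i) this is a power sum. We call the pair $(k,k')$ \emph{pure} if its length is $1$. The element $\varepsilon$ of Proposition~\ref{prop:transfer} gives a power sum of length $1$, but it need not be a simple tensor. The next two lemmas produce one that is.

We regard a linear map $\pi$ from a vector space $U$ to matrices as a representation of the tensor algebra of $U$. For $\lambda\in\C^\times$, the map $\lambda\pi$ is a \emph{rescaling} of $\pi$. Let $\pi(U)^m$ be the span of the products of exactly $m$ elements of $\pi(U)$.

\begin{lemma}\label{lem:primitive}
If $\pi$ is irreducible and $\Tr\pi(k)\ne0$ for some $k\in U$, then $\pi(U)^m=\End(\pi)$ for all large $m$.
\end{lemma}
\begin{proof}
A matrix algebra has a multilinear central polynomial that is not an identity \cite{Razmyslov}. Evaluating it on suitable nonempty words shows that $1\in\pi(U)^q$ for some $q\ge1$. So $\pi(U)^m\subseteq\pi(U)^{m+q}$ for all $m$. By the trace condition, the rescalings $\lambda\pi$ with $\lambda^q=1$ are pairwise inequivalent. By the density theorem the tensor algebra maps onto $\bigoplus_{\lambda^q=1}\End(\lambda\pi)$. Taking Fourier components in $\lambda$ gives $\sum_{m\equiv j\,(q)}\pi(U)^m=\End(\pi)$ for each $j$. Each of these sums is an increasing union, so it stabilizes.
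\end{proof}

\begin{lemma}\label{lem:pure}
For every $i<j$ there is a pure pair in $V_i\times V_j$.
\end{lemma}
\begin{proof}
Replace $T$ by the sum of its nonzero composition factors. Its image is then semisimple, with nondegenerate trace form. Proposition~\ref{prop:transfer}(ii) gives $T(\varepsilon)^2=\rho\,T(\varepsilon)$ and $\Tr T(\varepsilon)=\rho$, so $T(\varepsilon)$ has rank one. Thus $\varepsilon$ has rank one in one irreducible summand $T_0$ of $T$, and vanishes in all the others.

Put $\pi(k)=T(k\otimes1)$, $\pi'(k')=T(1\otimes k')$ and $\Delta=T(1\otimes1)$. By Lemma~\ref{lem:models} and \eqref{eq:product}, $\Phi_n$ is the tensor product of a form on $V_i^{\otimes n}$ and a form on $V_j^{\otimes n}$. Hence the representations $\pi\otimes\pi'$ and $v\mapsto T(v)\otimes\Delta$ of $V_i\otimes V_j$ have the same trace on every nonempty word. They therefore have the same nonzero composition factors. Since $\Tr\Delta\ne0$, these factors are rescalings of the summands of $T$, and every summand occurs.

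We have $\Tr(\pi\otimes\pi')(\varepsilon)=\rho\Tr\Delta\ne0$. So there are composition factors $\pi_0$ of $\pi$ and $\pi_0'$ of $\pi'$ with $\Tr(\pi_0\otimes\pi_0')(\varepsilon)\ne0$. Lemma~\ref{lem:primitive} applies to both. Consequently $\pi_1\otimes\pi_0'$ is irreducible for every nonzero composition factor $\pi_1$ of $\pi$, because its words of large length $m$ span $\pi_1(V_i)^m\otimes\End(\pi_0')$. In particular $\pi_0\otimes\pi_0'$ is a rescaling of $T_0$, and $(\pi_0\otimes\pi_0')(\varepsilon)$ has rank one.

Choose a diagonal matrix coefficient $\phi$ of $\pi_0'$ such that $k=(\id\otimes\phi)(\varepsilon)$ satisfies $\Tr\pi_0(k)\ne0$. For every $\pi_1$, the matrix $\pi_1(k)$ is a diagonal block of $(\pi_1\otimes\pi_0')(\varepsilon)$. So $\pi_0(k)$ has rank one. Moreover $\pi_1(k)=0$ unless $\pi_1\otimes\pi_0'$ is a rescaling of $\pi_0\otimes\pi_0'$. In that case $\pi_1$ has the same traces as a rescaling of $\pi_0$ on all long words, and so is equivalent to it. Construct $k'\in V_j$ symmetrically.

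Then $k\otimes k'$ vanishes in every composition factor of $\pi\otimes\pi'$ that is not a rescaling of $T_0$. So it vanishes in every summand of $T$ other than $T_0$. In $T_0$ it has rank one and nonzero trace. Hence $(k,k')$ is pure.
\end{proof}

\subsection{Rationality}
By Lemma~\ref{lem:models} and \eqref{eq:product},
\begin{equation}\label{eq:sequence}
\Phi_n^{ij}[k,k']=C_n^{ij}\,u_i(k;n)\,u_j(k';n).
\end{equation}
We extend the notation symmetrically to $i>j$. Call $k\in V_j$ \emph{pure} if it belongs to a pure pair, with either of the other two holes.

\begin{lemma}\label{lem:rational}
The number $f_j=u_j(k;2)/u_j(k;1)^2$ is the same for all pure $k\in V_j$, and it lies in $\Q^\times$.
\end{lemma}
\begin{proof}
Let $(k,k')\in V_j\times V_i$ and $(l,l')\in V_j\times V_{i'}$ be pure pairs. By \eqref{eq:sequence}, the numbers $u_j(k;n)$ and $u_j(l;n)$ are nonzero, and
\[
\Phi^{ji}_n[l,k']\cdot\Phi^{ji'}_n[k,l']=\Phi^{ji}_n[k,k']\cdot\Phi^{ji'}_n[l,l'].
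\]
The right side has length $1$, so both power sums on the left have length $1$. Hence
\[
\frac{u_j(l;n)}{u_j(k;n)}=\frac{\Phi^{ji}_n[l,k']}{\Phi^{ji}_n[k,k']}=\lambda^n
\]
for some $\lambda\ne0$. So $k$ and $l$ give the same value $f_j$.

Let $g$ be a field automorphism of $\C$, acting on coordinates in the bases of \eqref{eq:rational}. Then $\Phi^{ji}_n[gk,gk']=g(\Phi^{ji}_n[k,k'])$, so $(gk,gk')$ is pure. Also $u_j(gk;n)=g(u_j(k;n))$. Therefore $g(f_j)=f_j$. Since $g$ is arbitrary, $f_j\in\Q$.
\end{proof}

\subsection{Proof of Theorem A}
\begin{theorem}\label{thm:main}
If $\cB$ has truncatable Brauer swap and hosts $M$, then $I(\cB)=[\,|M|\,]$.
\end{theorem}
\begin{proof}
Write $\equiv$ for equality in $\Q^\times/(\Q^\times)^2$, and abbreviate $\mu_j^\pm=\mu_j^\pm(2)$. A pure pair satisfies $\Phi_2=\Phi_1^2$. By Lemmas~\ref{lem:pure} and~\ref{lem:rational} and by \eqref{eq:sequence}, we get $C_2^{ij}f_if_j=(C_1^{ij})^2$ for all $i<j$. The numbers $C_1^{ij}$ and $\kappa$ are rational, so
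\[
|M|\,\mu_i^+\mu_j^-f_if_j\equiv1 .
\]
Multiply these relations for the pairs $(1,2)$, $(2,3)$ and $(1,3)$. Each of $f_1,f_2,f_3,\mu_1^+,\mu_3^-$ occurs twice. What remains is $|M|\equiv\mu_2^+\mu_2^-$. By Proposition~\ref{prop:index}, the right side is equivalent to $\ind(t^2)$.
\end{proof}

\begin{corollary}\label{cor:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose the boundary algebra of a three-dimensional QCA $\alpha$ hosts $M$. Then the Toda bracket $\langle2,\eta,[\alpha]\rangle$ in the QCA spectrum is $[\,|M|\,]$. If $|M|$ is not a square, then $\alpha$ is not stably a circuit composed with a translation.
\item If a spin system on $\Z^2$ with finite-dimensional sites hosts $M$, then $|M|$ is a perfect square.
\item The semion subalgebra of \cite{CSTWY} has $I=[2]$, and $I$ maps the Brauer group of planar invertible subalgebras onto $\Q_{>0}/\Q_{>0}^2$.
\end{enumerate}
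\end{corollary}
\begin{proof}
Stabilize so that the Brauer swap is truncatable. The main theorem of \cite{Yang-Toda} states that $\langle2,\eta,[\alpha]\rangle$ equals $I$ of the boundary algebra. Parts (i) and (ii) now follow from Theorems~\ref{thm:main} and~\ref{thm:yang}. For (iii), Proposition~\ref{prop:hopping} and Theorem~\ref{thm:main} give $I=[2]$ for the semion subalgebra and $I=[p]$ for $\cB_{p,k}$. The invariant is a homomorphism \cite[\S4.3]{Yang}, and the primes generate its target.
\end{proof}

\section{Physical discussion and a conjecture}\label{sec:discussion}

\begin{remark}[Where commutativity enters]
The factor $|M|^{n-1}$ in \eqref{eq:product} counts the charges of the $n$ outer boundaries, and one expects it in any realization of the phase. The rationality statement \eqref{eq:rational} is special to commuting projections on finite-dimensional sites. For this reason Corollary~\ref{cor:main}(ii) is independent of the obstruction from the chiral central charge. For example, it excludes the $\Z_5$ theory with spins $e^{2\pi ia^2/5}$, whose central charge vanishes modulo $8$.
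\end{remark}

For non-abelian anyons the formula $I=[D^2]$, with $D$ the total quantum dimension, cannot hold as it stands. The Fibonacci string-net model lives on an ordinary spin system, and its $D^2$ is irrational. However, Theorem A can be restated as saying that all Galois conjugates of $D\sqrt{\ind(t^2)}$ are positive. The signs of the conjugates of $D$ define the signature invariants of Witt classes in \cite{NRWZ}. This suggests the following statement, which we have not proved.

\begin{conjecture}
Suppose $\cB$ contains a commuting-projector Hamiltonian with local topological order whose anyons form a unitary modular category of total quantum dimension $D$. Then $D\sqrt{\ind(t^2)}$ is totally positive for every truncation $t$ of the Brauer swap.
\end{conjecture}

\end{document}
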